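# Exact symmetry-breaking diagram of interface solitons in locally coupled one-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two discrete nonlinear Schrödinger chains with cubic self-attraction, joined by one link of strength ε, carry symmetric, antisymmetric and asymmetric solitons. Their bifurcation diagram has been known from a variational approximation and numerical data. Here it is derived without approximation. For parallel chains and every propagation constant μ > 2, there is exactly one mirror pair of asymmetric fundamental solitons if 0 < ε < ε_c(μ), and none otherwise. The pair emerges through a single supercritical pitchfork. The threshold increases with μ and obeys the sharp bounds √(μ²−4)/2 < ε_c < √(μ²−4)/√3. At every coupling, the ground states are fundamental solitons, form a stable set, and are asymmetric above a threshold power. For μ ≥ 4 the same diagram is proved for serially coupled chains, and in both systems every asymmetric fundamental soliton is shown to be orbitally stable.

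## I. INTRODUCTION

Spontaneous symmetry breaking (SSB) of solitons is a basic effect in linearly coupled nonlinear waveguides. Its character depends on how the coupling is distributed. For two discrete nonlinear Schrödinger (DNLS) chains coupled at every site, the bifurcation was found to be subcritical [1].

Hadžievski, Gligorić, Maluckov and Malomed [2] considered chains joined by one link, in series (*System 1*) or in parallel (*System 2*). They used a variational approximation (VA) and computations on finite lattices. They found symmetric, antisymmetric and asymmetric solitons (SyS, AnS and AS), and concluded that the SSB is supercritical and produces stable AS. The same methods were later applied to two-dimensional lattices and to three linked chains [3].

Exact diagrams are available when the soliton tails are elementary functions. This happens if only two sites are nonlinear [4], or in the continuum version of System 2 with a δ-function coupling [5], which is the closest earlier exact result. For the fully nonlinear lattice, rigorous work has established ground states and small-amplitude solitons of a single chain [6,7]. We know of no earlier proof that counts the solitons of either system or fixes the direction of the bifurcation.

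The aim of this work is to obtain the diagram of System 2 for all parameters, from the continuum limit to strong localization. The tails are not known explicitly, but we show that certain functions built from them have Taylor coefficients of one sign, and this is enough. Several ingredients are borrowed:

- Koenigs' linearizing function [8].
- The representation of a stable manifold by a series with nonnegative coefficients, used for a related map by Abbondandolo and Majer [9].
- A slope inequality of the kind known for maps with negative Schwarzian derivative [10].

Section II reduces both systems exactly to two equations and analyzes System 2. Section III treats System 1, and the stability in both systems, for μ ≥ 4. Section IV concludes and lists what remains open.

## II. FUNDAMENTAL SOLITONS IN TWO LOCALLY COUPLED CHAINS

### A. The exact reduction

Each chain obeys $i\,d\phi_n/dz+\phi_{n+1}+\phi_{n-1}+|\phi_n|^2\phi_n=0$, and two sites are joined by an additional linear coupling ε > 0. In System 1 these are the ends of two semi-infinite chains. In System 2 they are the sites n = 0 of two infinite chains. Each linked site thus carries κ semi-infinite tails, with κ = 1 or 2, respectively.

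Solitons are square-summable solutions $\phi_n=u_ne^{i\mu z}$ with real $u_n$. We write

$$\mu=2\cosh a>2,\qquad s=e^{-a},\qquad \alpha=2\sinh a=\sqrt{\mu^2-4}.$$

#### 1. The tails

A tail with $u_0=A$ solves

$$u_{n+1}+u_{n-1}=\mu u_n-u_n^3,\qquad n\ge1. \tag{1}$$

Equivalently, $u=As^n+Gu^3$, where the Dirichlet Green's matrix G has positive entries. Iteration from u = 0 produces odd power series $U_n(A)$ with nonnegative coefficients, convergent for small A.

Put $h(A)=U_1(A)=AH(Y)$, where $Y=A^2$. All coefficients of H are positive, and H(0) = s. Let $A_*=\sqrt{Y_*}$ be the radius of convergence of h. By local uniqueness $U_n$ is the n-th iterate of h, so

$$A+h(h(A))=\mu h-h^3,\qquad \frac1{h'(A)}+h'(h(A))=\mu-3h^2. \tag{2}$$

The first identity shows that the series $h\circ h$ converges for $|A|<A_*$. By positivity, h maps $[0,A_*)$ into itself, and (2) holds there. It follows that $A_*\le\max_{t>0}(\mu t-t^3)<\infty$.

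A fixed point of h in $(0,A_*]$ would give $A^2=\mu-2$ and $h'+1/h'=6-2\mu<2$, which is impossible. Hence H < 1 on $[0,Y_*]$, and the tails decay geometrically.

Moreover, $h'\to\infty$ as $A\to A_*$. Otherwise the inverse function $\mu t-t^3-h(t)$ would have a nonzero derivative at $t=h(A_*)<A_*$, and h would continue analytically through $A_*$. This contradicts Pringsheim's theorem: a series with coefficients of one sign is singular at the positive end of its interval of convergence.

Let $L_0$ be the linearization $(L_0f)_n=(\mu-3u_n^2)f_n-f_{n+1}-f_{n-1}$ on n ≥ 1, with $f_0=0$. For $0\le A<A_*$, the positive sequence $w_n=\partial U_n/\partial A$ solves $L_0w=\delta_{n,1}$. Therefore $L_0$ is positive definite, and its inverse has positive entries.

Conversely, any positive tail u dominates the iterates, so $A\le A_*$ and $u\ge U(A)$. With $L_0$ evaluated at u,

$$\langle u-U,L_0(u-U)\rangle=-\sum_n(2u_n+U_n)(u_n-U_n)^3. \tag{3}$$

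Thus every positive tail other than U(A) has a negative direction of $L_0$.

We call a soliton *fundamental* if its tails are U(A) and U(B), where A and B are the fields at the linked sites and $|A|,|B|<A_*$. These tails are the exact counterparts of the exponential ansatz of Ref. [2].

#### 2. Existence regions

Define $m(Y)=\mu-Y-\kappa H(Y)$. Fundamental solitons correspond one-to-one to solutions of

$$A\,m(A^2)=\varepsilon B,\qquad B\,m(B^2)=\varepsilon A. \tag{4}$$

Here $m=m(0)-\sum_{k\ge1}c_kY^k$, with $c_k>0$ and $c_1>1$. The value m(0) is 1/s in System 1 and α in System 2. We also use

$$j=-m',\qquad \chi=Yj/m,\qquad Z=Ym .$$

The function Z is strictly concave, and χ increases wherever m > 0. The Jacobian of (4) is

$$M=\begin{pmatrix}(m-2Yj)|_{A^2}&-\varepsilon\\-\varepsilon&(m-2Yj)|_{B^2}\end{pmatrix}. \tag{5}$$

The diagram follows from two conditions, which are verified later.

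- **(C1)** $m(Y_*)\le0$. Then Z has an interior maximum $E_c$ at the point $Y_c$ where χ = 1, and we set $\varepsilon_c=m(Y_c)$.
- **(C2)** det M < 0 at every solution with A > B > 0. For solutions close to $A^2=B^2=Y_c$, $-\det M\ge c\,(A^2-B^2)^2$ with some c > 0.

Under these conditions the nonzero fundamental solitons are, up to an overall sign, exactly the following.

(i) One SyS for 0 < ε < m(0).

(ii) One AnS for $0<\varepsilon<-m(Y_*)$. There are no other states with AB < 0.

(iii) One mirror pair of AS for $0<\varepsilon<\varepsilon_c$, and none for $\varepsilon\ge\varepsilon_c$. The pair leaves the SyS through a supercritical pitchfork, with $\varepsilon_c-\varepsilon$ of exact order $(A-B)^2$.

To prove this, note that (4) gives $Z(A^2)=Z(B^2)=\varepsilon AB$. Since Z is injective where it is negative, AB < 0 forces A = −B. For A = ±B, Eq. (4) reads m = ±ε. This proves (i) and (ii).

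The AS are parametrized by the level $E\in(0,E_c)$. Let $Y_1=B^2<Y_c<Y_2=A^2$ be the two roots of Z = E, and let subscripts 1, 2 denote values at these roots. Equation (4) holds precisely when $\varepsilon^2=m_1m_2$. Thus ε tends to 0 as E → 0, and to $\varepsilon_c$ as $E\to E_c$.

Using $Z'=m(1-\chi)$ and $\det M=-2\varepsilon^2(\chi_1+\chi_2-2\chi_1\chi_2)$, we obtain

$$\frac{d\ln\varepsilon}{dE}=\frac{-\det M}{4E\varepsilon^2(1-\chi_1)(\chi_2-1)} . \tag{6}$$

By (C2) this is positive, and it stays bounded away from zero as $E\to E_c$. Being symmetric in the two roots, ε is analytic in E at $E_c$. Since $E_c-E$ is of exact order $(Y_2-Y_1)^2$, (iii) follows.

#### 3. Stability criteria

Let Φ be a positive soliton, P its power, and C the hopping matrix of the whole system. Put $L_+=\mu-C-3\Phi^2$. The operator $\mu-C-\Phi^2$ is nonnegative, with kernel spanned by Φ. We use the following standard results [11].

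- If $L_+$ has two or more negative eigenvalues, Φ has a real unstable eigenvalue.
- If $L_+$ has one negative eigenvalue and no kernel, Φ is orbitally stable when dP/dμ > 0 and unstable when dP/dμ < 0. This is the Vakhitov–Kolokolov (VK) criterion.

For a fundamental soliton, M is the Schur complement of the positive tail blocks of $L_+$. Hence M and $L_+$ have equal numbers of negative and of zero eigenvalues. On the SyS the eigenvalues of M are −2εχ and 2ε(1−χ). Together with (C2), this completes the diagram:

(iv) The SyS is unstable for $\varepsilon<\varepsilon_c$. On the SyS with $\varepsilon>\varepsilon_c$, and on every AS, $L_+$ has one negative eigenvalue and no kernel.

The power is $P=p(A^2)+p(B^2)$, where $p(Y)=Y+\kappa\sum_{n\ge1}U_n^2$. From $L_0\,\partial_\mu U=-U$ we get

$$\partial_\mu m=1+\frac\kappa A\sum_{n\ge1}U_nw_n=p'(Y). \tag{7}$$

Eliminating the tails from $L_+\partial_\mu\Phi=-\Phi$ gives

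$$\frac12\frac{dP}{d\mu}=-\mathbf b^{T}M^{-1}\mathbf b-\kappa\,[g(A^2)+g(B^2)], \tag{8}$$

where $\mathbf b=(Ap'(A^2),\,Bp'(B^2))$ and $g(Y)=\langle U,L_0^{-1}U\rangle$.

### B. The parallel coupling at all propagation constants

**Theorem 1.** *In System 2, statements (i)–(iv) hold for every μ > 2. The threshold $\varepsilon_c(\mu)$ is strictly increasing, and*

$$\frac{\alpha}{2}<\varepsilon_c(\mu)<\frac{\alpha}{\sqrt3}. \tag{9}$$

*Both constants are optimal. For each ε > 0 there is therefore a single bifurcation point $\mu_c$, with $4+3\varepsilon^2<\mu_c^2<4+4\varepsilon^2$, and the AS exist exactly for $\mu>\mu_c$.*

#### 1. Sign properties of the tails

Koenigs' function $K(u)=\lim s^{-n}U_n(u)=u+\dots$ has nonnegative coefficients, converges for $|u|<A_*$, and satisfies $K\circ h=sK$. With $Y=u^2$, define

$$D=u\,q(Y)\frac{d}{du},\qquad q=\frac{aK}{uK'} .$$

The function q is positive and analytic on $[0,Y_*)$, and q(0) = a.

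Since $DK^k=kaK^k$, functions of D are well defined on formal power series without a constant term. In particular, $e^{-D}f=f\circ h$. Equation (2) and the definition of m, with κ = 2, become

$$(2\cosh D-\mu)\,u=-u^3,\qquad u\,m=2\sinh(D)\,u. \tag{10}$$

**Lemma.** *Each of the functions*

$$q^2,\qquad R=m/q,\qquad \Gamma=qj,\qquad \Pi=qp'$$

*is a power series in Y, convergent on $[0,Y_*)$, with a positive constant term and nonpositive higher coefficients. The linear coefficient of R is strictly negative.*

*Proof.* Write $q^2=a^2-\sum_{i\ge1}q_iY^i$. Then

$$D^2u^k=k^2a^2u^k-\sum_{i\ge1}k(k+i)\,q_i\,u^{k+2i}. \tag{11}$$

Thus $D^2=\Lambda-V$, where Λ is diagonal and V raises the degree. The expansion

$$(D^2+\sigma)^{-1}=\sum_{r\ge0}(\Lambda+\sigma)^{-1}\left[V(\Lambda+\sigma)^{-1}\right]^r \tag{12}$$

is finite in each matrix element.

For ω > 0, introduce

$$T_\omega(\zeta)=\frac1{(\zeta-a^2+\omega^2)^2+4a^2\omega^2}=\frac1{2a\omega}\,\mathrm{Im}\,\frac1{\zeta-a^2+\omega^2-2ia\omega}.$$

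We claim that a matrix element of $T_\omega(D^2)$ between odd monomials is nonnegative whenever the $q_i$ entering it are nonnegative. Indeed, each term of (12) is then a nonnegative multiple of a product of factors $(k^2a^2-a^2+\omega^2-2ia\omega)^{-1}$ over distinct odd k. The argument of such a factor is

$$\arctan\frac{(k+1)a}{\omega}-\arctan\frac{(k-1)a}{\omega}.$$

Summed over all odd k, these arguments telescope to π/2. Every product therefore has a positive imaginary part, which proves the claim.

Let $\omega_l=2\pi l$. The product formula for sinh gives

$$\Theta(\zeta)\equiv\frac{\zeta-a^2}{2\cosh\sqrt\zeta-2\cosh a}=\prod_{l\ge1}\omega_l^4\,T_{\omega_l}(\zeta). \tag{13}$$

Applying $\Theta(D^2)$ to the first equation in (10) and using (11), we find

$$\sum_{i\ge1}(i+1)\,q_i\,u^{2i+1}=\Theta(D^2)\,u^3 .$$

The coefficient of $u^{2i+1}$ on the right involves only $q_1,\dots,q_{i-1}$. By induction, all $q_i\ge0$. The first of them is

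$$q_1=\frac{a^2}{\sinh a\,\sinh2a}. \tag{14}$$

Next put $S(\zeta)=2\sinh\sqrt\zeta/\sqrt\zeta$. Applying $\partial_\zeta+\partial_{a^2}$ to the logarithm of (13) yields

$$\frac{S(\zeta)-S(a^2)}{2\cosh\sqrt\zeta-2\cosh a}=8\sum_{l\ge1}\omega_l^2\,T_{\omega_l}(\zeta).$$

Since $um=D\,S(D^2)u$, Eq. (10) now gives

$$R=\frac{d}{du}\Big[\frac\alpha a\,u-8\sum_{l\ge1}\omega_l^2\,T_{\omega_l}(D^2)\,u^3\Big].$$

This has the stated signs.

For Γ, let $f_\pm=e^{\pm D}u$ and $W=uDf_+-f_+Du$. Then $e^{-D}W=f_-Du-uDf_-$, and (10) implies

$$(1-e^{-D})W=-\tfrac12DY^2,\qquad(1+e^{-D})W=Y\,Dm .$$

Also $p=\coth(D/2)\,Y$. Since $D=2Yq\,d/dY$, we obtain

$$\Gamma=\frac{\beta(D^2)Y^2}{4Y^2},\qquad \Pi=\frac{\beta(D^2)Y}{2Y},$$

where

$$\beta(\zeta)=\sqrt\zeta\coth\frac{\sqrt\zeta}2=2+4\sum_{l\ge1}\Big(1-\frac{\omega_l^2}{\zeta+\omega_l^2}\Big).$$

By (12), $(D^2+\omega_l^2)^{-1}$ has nonnegative matrix elements. Hence the off-diagonal elements of $\beta(D^2)$ are nonpositive, which gives the signs for Γ and Π.

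All four functions are analytic on $[0,Y_*)$, so their series converge there by Pringsheim's theorem. ∎

#### 2. Existence regions

We now verify (C1) and (C2).

As $Y\to Y_*$ we have $j\to\infty$, and so $q\le\Gamma(0)/j\to0$. Since $m\le R(0)\,q$, condition (C1) holds.

On the interval where Y > 0 and m > 0, introduce the nonnegative quantities

$$x_0=-Yq'/q,\qquad x=-YR'/R>0,\qquad y=-Y\Gamma'/\Gamma .$$

From $m=qR$ we get $\chi=x_0+x$. From $j=\Gamma/q$ we get $Yj'/j=x_0-y$, and this is nonnegative. Hence

$$x+y\le\chi. \tag{15}$$

Put $\Psi=m^2$ and $N=Y\Psi$. Since $\Psi'=-2R\Gamma$, the function Ψ is strictly convex. Using $R'',\Gamma''\le0$ and (15), we also obtain

$$YN'''=3Y\Psi''+Y^2\Psi'''\ge2R\Gamma\,[3(x+y)-2xy]\ge2R\Gamma\,(x+y)\Big(3-\frac\chi2\Big). \tag{16}$$

Thus N''' > 0 wherever χ < 6.

Now take any AS. The diagonal entries of M are $m_i(1-2\chi_i)$, and $\chi_2>1$. If $\chi_1\le1/2$, then $\det M\le-\varepsilon^2$ and there is nothing more to prove.

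Suppose $\chi_1>1/2$, and let $r=Y_2/Y_1=m_1/m_2>1$. The concave function m lies below its tangent at $Y_1$, so

$$1/r\le1-\chi_1(r-1),\qquad\text{hence}\qquad r\le1/\chi_1<2 .$$

The convex function Ψ lies above its tangent at $Y_2$, so

$$r^2\ge1+2\chi_2(1-1/r),\qquad\text{hence}\qquad\chi_2\le r(r+1)/2<3 .$$

By (16), N''' > 0 on all of $[Y_1,Y_2]$.

Equation (4) gives $N(Y_1)=\varepsilon^2Y_2$ and $N(Y_2)=\varepsilon^2Y_1$. The mean value of −N′ over $[Y_1,Y_2]$ is therefore ε². At both endpoints, $-N'=m^2(2\chi-1)$ is positive. The error formula for the trapezoidal rule gives, for some $\xi\in(Y_1,Y_2)$,

$$\sqrt{N_1'N_2'}\le\frac{|N_1'|+|N_2'|}2=\varepsilon^2-\frac{N'''(\xi)}{12}(Y_2-Y_1)^2 .$$

Since $\det M=N_1'N_2'/\varepsilon^2-\varepsilon^2$, we conclude that

$$-\det M\ge\frac{N'''(\xi)}{12}(Y_2-Y_1)^2>0. \tag{17}$$

Because $N'''(Y_c)>0$, this proves (C2), and with it (i)–(iv).

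At the threshold, $\varepsilon_c=Y_c\,j(Y_c)$. As j is strictly increasing,

$$\alpha-\varepsilon_c=\int_0^{Y_c}j\,dY<\varepsilon_c. \tag{18}$$

Strict convexity of Ψ gives $\alpha^2>\Psi(Y_c)-Y_c\Psi'(Y_c)=3\varepsilon_c^2$. These are the bounds (9).

Finally, differentiate $m=Yj$ with respect to μ and use (7). At $Y=Y_c$,

$$\frac{d\varepsilon_c}{d\mu}=p'\,\frac{1+Yj'/j-Yp''/p'}{2+Yj'/j}.$$

Since $p'=\Pi/q$ and Π is positive and nonincreasing, $Yp''/p'\le x_0$. The numerator of the fraction is thus at least 1 − y. This is positive by (15), because χ = 1 and x > 0. Hence $\varepsilon_c$ is strictly increasing.

#### 3. Comparison to the variational approximation and the continuum model

The VA of Ref. [2] gives α for the existence boundary of the SyS and α/2 for the SSB threshold. The first value is exact. The second is a strict lower bound at every μ.

That bound is approached as μ → ∞. In this limit $j\to1$ uniformly on [0, μ] (see Sec. III), so (18) gives $\varepsilon_c/\alpha\to1/2$.

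In the opposite limit, put $t=Y/(\sinh a\sinh2a)$. We have $R\le R(0)=\alpha/a$, $q^2\le a^2-q_1Y$ and $\Gamma(0)=a\coth2a$. Together with the convexity of Ψ, these give

$$1-t\cosh2a\le\Psi/\alpha^2\le1-t\qquad\text{wherever }m\ge0 .$$

As μ → 2, the rescaled concave function Z therefore tends to $t\sqrt{1-t}$, whose maximum lies at t = 2/3. Hence $\varepsilon_c/\alpha\to1/\sqrt3$, the value found in the continuum model [5]. This completes the proof of Theorem 1.

#### 4. Stability and ground states

**Theorem 2.** *Consider System 2 with any ε > 0.*

*(a) A positive soliton with μ > 2 that is even in n, but is not fundamental, has a real unstable eigenvalue.*

*(b) At each power P > 0, energy minimizers exist and form an orbitally stable set. Up to a phase, each of them is an AS, or a SyS with $\mu\le\mu_c$. Above a finite power, all of them are AS.*

*Proof.* (a) The tail $U(A_*)$ is excluded, because it would give $\varepsilon B=A_*m(Y_*)\le0$. By (3), some tail then carries a negative direction of $L_+$. Its mirror image supplies a second one.

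(b) Let e(P) be the infimum of $-\langle\Phi,C\Phi\rangle-\frac12\sum|\Phi|^4$ at power P, and let $e_0(P)$ be its value for ε = 0. The largest eigenvalue of C is $\mu_0=\sqrt{4+\varepsilon^2}$.

The ratio e(P)/P is an infimum of affine functions of P, so it is concave. It tends to $-\mu_0$ as P → 0. For P > 0 it is smaller than $-\mu_0$, as one sees by testing with the linear mode. Hence it strictly decreases, and e is strictly subadditive.

The uncoupled problem has a positive minimizer u on a single chain [6]. The trial state $(u\cos\theta,u\sin\theta)$ with small θ > 0 shows that $e<e_0$.

Suppose a minimizing sequence has a weak limit of power $P_1<P$. Then $e(P)\ge e(P_1)+e_0(P-P_1)$, which contradicts the two strict inequalities just obtained. Minimizing sequences are therefore precompact, and the set of minimizers is stable [12].

A minimizer (u, v) is positive up to a phase, and its multiplier satisfies $\mu>\mu_0$. Replace the Fourier transforms of u and v by their moduli, as in Ref. [13]. This preserves the power and the intra-chain hopping energy. It does not decrease $\sum u_n^4$, $\sum v_n^4$, $u_0$ or $v_0$. Minimality forces $u_0$ and $v_0$ to stay unchanged. Both transforms are thus nonnegative, and u and v are even.

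At a constrained minimizer, $L_+$ has only one negative eigenvalue. By the proof of (a) and by Theorem 1, the minimizer is an AS, or a SyS with $\mu_0<\mu\le\mu_c$. The powers of these SyS are bounded. ∎

## III. THE SERIAL COUPLING AND THE VK SLOPE FOR μ ≥ 4

**Theorem 3.** *Let μ ≥ 4. Statements (i)–(iv) hold in System 1 as well, with $0.5<s\,\varepsilon_c<0.51$. In both systems, every AS and every SyS with $\varepsilon>\varepsilon_c$ has dP/dμ > 0 and is orbitally stable.*

### A. Bounds on the tails

The sequence $A\eta^n$ is a supersolution of (1) if $\mu-\eta-1/\eta\ge Y\eta^2$. For μ ≥ 4 this holds with η = 4/(3μ) when Y ≤ 3μ/2, and with η = 6/(5μ) when Y ≤ μ.

The first choice gives $Y_*\ge3\mu/2$, and hence (C1). Since s > 1/μ, it also gives, at Y = 3μ/2,

$$\kappa(H-s)\le\frac2{3\mu},\qquad p-Y\le\frac{3\mu}8 .$$

Let F be a series with nonnegative coefficients and $F(3\mu/2)\le F_0$. Maximizing $k(2/3)^k$, $k(k-1)(2/3)^k$ and $k(k-1)(k-2)(2/3)^k$ over integers k shows that, on [0, μ],

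$$\mu F'\le\tfrac89F_0,\qquad\mu^2F''\le2.64F_0,\qquad\mu^3F'''\le13.2F_0 .$$

Positive fundamental solitons have Y < μ. On this interval we therefore have $j=1+O(\mu^{-2})$ and, explicitly,

$$1\le j\le1.04,\qquad\mu j'\le0.11,\qquad\mu^2j''\le0.55,\qquad p'\ge1,\qquad\mu p''\le1. \tag{19}$$

The argument of (18), with m(0) in place of α, then gives $0.5<\varepsilon_c/m(0)\le1.04/2.04<0.51$.

Now take η = 6/(5μ) and λ = 8/(5μ). Since $\mu-\lambda-1/\lambda\ge3\mu\eta^2$, comparison of w with $\lambda^n$ gives h′ ≤ λ for Y ≤ μ. Thus $U_{n+1}\le\eta U_n$ and $w_{n+1}\le\lambda w_n$.

Solving $L_0f=U$ by variation of constants, with $w_0=1$, gives

$$g=\sum_{k\ge0}\frac{\big(\sum_{n>k}U_nw_n\big)^2}{w_kw_{k+1}}\le\frac{\lambda\eta^2\,Y}{(1-\eta^2)(1-\eta\lambda)^2}\le\frac{3.27\,Y}{\mu^3}.$$

For an AS, the equality $Z(Y_1)=Z(Y_2)$ means

$$m(0)=\sum_kc_k\frac{Y_2^{k+1}-Y_1^{k+1}}{Y_2-Y_1}\ge Y_1+Y_2 .$$

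Likewise, 2Y ≤ m(0) for a SyS with $Y\le Y_c$. Since $\kappa\,m(0)\le2\alpha$, and α/μ³ decreases for μ ≥ 4, in both cases

$$\kappa\,[g(A^2)+g(B^2)]\le6.54\,\alpha/\mu^3<0.36. \tag{20}$$

### B. Existence and stability

For the SyS, the first term in (8) equals $p'^2/j\ge1/1.04$. By (20), dP/dμ > 0.

For an AS, put $\Delta=Y_2-Y_1$ and $\bar j=(m_1-m_2)/\Delta$, the mean value of j over $[Y_1,Y_2]$. Then $m_1=\bar jY_2$, $m_2=\bar jY_1$ and $\varepsilon AB=\bar jY_1Y_2$. Also $Y_1<\mu/2$ and $Y_1Y_2<\mu^2/4$.

The trapezoidal error $\tau=(j_1+j_2)/2-\bar j$ is nonnegative, and (19) gives

$$2Y_1Y_2\,\tau\le0.023\,\Delta^2. \tag{21}$$

Substitution in (5) yields

$$-\tfrac12\det M=\bar j\big(Y_2\sqrt{j_2}-Y_1\sqrt{j_1}\big)^2+2Y_1Y_2\sqrt{j_1j_2}\,\big(\bar j-\sqrt{j_1j_2}\big).$$

By (19), $1\le(Y\sqrt j)'\le1.075$. Moreover,

$$-\tau\le\bar j-\sqrt{j_1j_2}\le\tfrac12\big(\sqrt{j_2}-\sqrt{j_1}\big)^2 .$$

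Therefore

$$0.97\,\Delta^2\le-\tfrac12\det M\le1.21\,\Delta^2. \tag{22}$$

This proves (C2), and hence (i)–(iv), for System 1.

Let $\delta=p_2'-p_1'$, so that 0 ≤ δ ≤ Δ/μ. Direct expansion gives

$$(\det M)\,\mathbf b^TM^{-1}\mathbf b=\bar j\big[(\Delta p_1'+Y_2\delta)^2-2Y_1Y_2\delta^2\big]+2Y_1Y_2\big[(\bar j-j_1)p_2'^2-(j_2-\bar j)p_1'^2\big].$$

The first square bracket is at least $\Delta^2p_1'^2$, because $Y_1\delta\le\Delta p_1'$. The second is at least $-2\tau p_1'^2$. By (21), the whole expression is at least 0.95Δ². Combining this with (8), (20) and (22),

$$\frac12\frac{dP}{d\mu}\ge\frac{0.95}{2.42}-0.36>0.03 .$$

The VK criterion now completes the proof of Theorem 3.

### C. Broad solitons in System 1

Some restriction on μ is necessary in System 1. The tails are the same in both systems, so the Lemma and (14) give

$$Y_*\le a^2/q_1=\mu(\mu^2-4)/4 .$$

For κ = 1 it follows that

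$$m>\varepsilon_0\equiv\mu-1-\mu(\mu^2-4)/4\qquad\text{on }[0,Y_*).$$

Since $\varepsilon^2=m(A^2)\,m(B^2)$, there is no positive fundamental soliton for $\varepsilon\le\varepsilon_0$.

The bound $\varepsilon_0$ is positive for 2 < μ ≤ 5/2, and it tends to 1 as μ → 2. The VA instead predicts AS for all ε < 1/(2s), a threshold that tends to 1/2. For broad solitons in System 1, that prediction fails within the fundamental class.

## IV. CONCLUSION

For two parallel DNLS chains linked at one site, the fundamental solitons have been counted at all values of the coupling and the propagation constant. Symmetry breaks exactly once and supercritically, and the asymmetric branch has no folds or secondary stationary bifurcations. The threshold lies strictly between the VA value and the continuum value, and approaches each in the corresponding limit. The ground states at every power belong to this diagram and form a stable set.

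For μ ≥ 4, the diagram also holds for the serial coupling, and all asymmetric fundamental solitons of both systems are orbitally stable.

Three questions are not settled here:

- The sign of dP/dμ in System 2 for 2 < μ < 4. There, the stability of an individual AS has only been reduced to this sign.
- The complete diagram of System 1 for 2 < μ < 4.
- The stability of the antisymmetric solitons.
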